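# A Wess–Zumino Lagrangian 3-form for the discrete and semi-discrete matrix KP systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lagrangian 3-form is constructed for the discrete and semi-discrete potential KP equations with values in matrices of any size. It depends on the potential $u$ and on edge potentials that replace the $\tau$-function, and it contains a lattice Wess–Zumino term. The 3-form is closed on solutions and its exterior derivative has a double zero. On its domain, an explicit neighbourhood of the set of solutions, its generalised Euler–Lagrange equations are equivalent to the KP system. It is also non-trivial: it is not an exact form plus terms quadratic in the equations. By contrast, the known logarithmic Lagrangian of the scalar equation is trivial. So, to all orders at the vacuum, is every autonomous lattice Lagrangian in $u$ alone, on any finite stencil.

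## 1 Introduction

Lagrangian multiforms, proposed by Lobb and Nijhoff [1], express the multidimensional consistency of an integrable system through a single variational principle. The Lagrangian is a form in a space of many independent variables, and the action must be critical on all hypersurfaces of the appropriate dimension at once.

For systems of KP type the Lagrangian is a 3-form. A dilogarithmic 3-form for Hirota's bilinear equation was found in [2] and analysed in [3]. The continuous KP hierarchy was treated in [4], and the continuous Darboux system, including a matrix version, in [5]. Scalar Lagrangians for discrete and semi-discrete Darboux systems appeared recently in [6]. Nijhoff [7] considered the scalar case of the lattice potential KP equation

$$
\Omega_{ijk}:=(p_k+T_iT_ju)\,v_{ij}+(p_i+T_jT_ku)\,v_{jk}+(p_j+T_kT_iu)\,v_{ki}=0 \tag{1.1}
$$

and of its semi-discrete companion

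$$
\partial_\xi v_{ij}=(T_j\Delta_iu)\,v_{ij}-v_{ij}\,\Delta_iu,\qquad v_{ij}:=p_i-p_j+T_ju-T_iu . \tag{1.2}
$$

Here $u=u(\mathbf n,\xi)$ with $\mathbf n\in\mathbb Z^N$, the $T_i$ are the elementary shifts, $\Delta_i=T_i-1$, and the lattice parameters $p_i$ are distinct. Theorems 6.1–6.3 of [7] give a closed 3-form whose discrete components

$$
\sum_{\rm cyc}(T_kv_{ij}-v_{ij})\ln v_{ij} \tag{1.3}
$$

have the double-zero property. The resulting Euler–Lagrange (EL) equations hold on solutions of (1.1), but are not shown to imply it.

In this paper $u$ is a complex $r\times r$ matrix. Then (1.1) is the potential form of the non-Abelian Hirota–Miwa system [8, 9, 10], for which no Lagrangian seems to be known. We go beyond [7] in three respects.

1. We construct a closed 3-form with the double-zero property for (1.1) and (1.2), for every $r$ (Theorems 6.1 and 6.3).
2. For $N\ge4$, its generalised EL equations are equivalent to the KP system (Theorem 6.2). For the scalar quad equations, an equivalence of this kind is due to Richardson and Vermeeren [11].
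3. The 3-form is non-trivial (Theorem 6.4), whereas (1.3) is a divergence plus a multiple of $\Omega^2$. Enlarging the stencil in $u$ does not remove this defect (Theorem 5.2).

As in the Wess–Zumino–Witten model [12], the Lagrangian is defined in charts, while its variation is global. As for topological terms in lattice gauge theory [13], the fields obey an open admissibility condition. It holds on every solution with invertible $v_{ij}$.

Several ideas are borrowed. The edge potentials are Doliwa's [10]. On solutions, our 2-form $\omega$ is built from the same blocks as the non-commutative cluster 2-form of Goncharov and Kontsevich [14], and identity (4.8) is the counterpart of its invariance under their two-by-two moves. Extending such a form to non-flat connections by logarithms of holonomies follows Jeffrey [15]. For the general passage from a presymplectic current to a Lagrangian, see [16]. The resonance argument in Theorem 5.2 is in the spirit of Zakharov and Schulman [17].

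Sections 2 and 3 describe the system and its potentials. Section 4 derives the Wess–Zumino identities. Section 5 sets up the variational scheme and treats Lagrangians in $u$ alone. Section 6 contains the 3-form and the main theorems, and Section 7 lists what remains open.

## 2 The discrete and semi-discrete matrix KP system

Throughout, the $v_{ij}$ are invertible. Put

$$
V_{ij}=\frac{v_{ij}}{p_i-p_j}=V_{ji},\qquad F_{ij}=\partial_\xi V_{ij}+V_{ij}\Delta_iu-(T_j\Delta_iu)V_{ij},
$$

so that (1.2) reads $F_{ij}=0$. Let $y=u-\sum_ip_in_i$, with subscripts on $y$ denoting shifts. Then $v_{ij}=y_j-y_i$ and

$$
\Omega_{ijk}=\sum_{\rm cyc}y_{ij}v_{ij},\qquad (p_i-p_j)F_{ij}=\partial_\xi v_{ij}+y_j^2-y_i^2-v_{ij}\,y-y_{ij}v_{ij}.
$$

From these expressions one reads off $F_{ij}=F_{ji}$ and the off-shell identities

$$
\sum_{\rm cyc}v_{ij}=0,\qquad \sum_{\rm cyc}T_kv_{ij}=0, \tag{2.1}
$$

$$
\Omega_{ijk}=(T_kv_{ij})v_{ik}-(T_jv_{ik})v_{ij}, \tag{2.2}
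$$

$$
\Omega_{jkl}-\Omega_{ikl}+\Omega_{ijl}-\Omega_{ijk}=0, \tag{2.3}
$$

$$
\sum_{\rm cyc}(p_i-p_j)F_{ij}=\sum_{\rm cyc}(p_i-p_j)T_kF_{ij}=-\Omega_{ijk}. \tag{2.4}
$$

## 3 Edge potentials

Attach an invertible matrix $\rho_i$ to each edge of direction $i$, and consider the system

$$
T_j\rho_i=V_{ij}\rho_i\quad(j\ne i),\qquad \partial_\xi\rho_i=(\Delta_iu)\rho_i . \tag{3.1}
$$

By (2.2), its compatibility conditions are exactly $\Omega_{ijk}=0$ and $F_{ij}=0$. Hence $u$ solves (1.1) and (1.2) if and only if (3.1) has a solution. Each $\rho_i$ is then unique up to a right factor depending on $n_i$.

For $r=1$ one may take $u=\partial_\xi\ln f$ and $\rho_i=T_if/f$, where $f$ is the $\tau$-function. For any $r$, the function $\varphi=\rho_i\,e^{-p_i\xi}\prod_{j\neq i}(p_j-p_i)^{n_j}$ solves the Lax equations $T_j\varphi=\partial_\xi\varphi+(p_j+u-T_ju)\varphi$ for $j\ne i$.

We call $u=0$, $\rho_i=1$ the *vacuum*. Off-shell we use the quantities

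$$
U_{ij}=(T_j\rho_i)^{-1}V_{ij}\rho_i,\qquad E_{ij}=U_{ij}-1,\qquad e_i=(\partial_\xi\rho_i)\rho_i^{-1}-\Delta_iu .
$$

Being compatibility conditions, $\Omega$ and $F$ are linear combinations, with regular coefficients, of shifts of $E$, $\partial_\xi E$ and $e$.

A *cell* is specified by a base point and a set of directions, one of which may be $\xi$. Its variables are the fields on its vertices and edges, together with their first $\xi$-derivatives if $\xi$ is among the directions. Its equations are those among $E,e,\Omega,F$ that involve only these variables.

**Lemma 3.1.** *On each 3-cell or 4-cell one can select equations which imply all the others and whose entries form part of a local coordinate system.*

**Proof.** On the cell $(1234)$ select
$$\Omega_{123},\quad\Omega_{124},\quad\Omega_{134},\quad T_1\Omega_{234},\quad T_2\Omega_{134}.$$
Since the $v_{ij}$ are invertible, these can successively replace $y_{23},y_{24},y_{34},y_{134},y_{234}$ as coordinates. They imply $\Omega_{234}=0$ by (2.3).

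The edges of direction $i$ form the vertices of a 3-cube carrying the connection $V_{ij}$, and flatness on five faces of a cube implies flatness on the sixth. Taking $i=4$ and $i=3$ gives $T_3\Omega_{124}=0$ and $T_4\Omega_{123}=0$. Finally, for each $i$, select the $E_{ij}$ along a spanning tree of this 3-cube. They replace all shifted values of $\rho_i$, and by flatness they imply the remaining equations $E_{ij}=0$.

On the cell $(123\xi)$ select $\Omega_{123}$, the $E$'s along spanning trees, all the $e$'s, and $F_{12},F_{13},T_2F_{13},T_3F_{12}$. The $e$'s replace the derivatives of the $\rho$'s, and the $F$'s replace the derivatives of $y_2,y_3,y_{12},y_{13}$. The other two $F$'s vanish by (2.4). The 3-cells are treated in the same way. ∎

## 4 Wess–Zumino relations

Let $\delta$ be the exterior derivative in the field variables. Products of forms are wedge products. Define

$$
\eta(g)=\tfrac13\operatorname{tr}\big[(g^{-1}\delta g)^3\big],\qquad \sigma(a,b)=\operatorname{tr}\big[(ab)^{-1}\delta a\,\delta b\big].
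$$

Direct expansion gives the Polyakov–Wiegmann identity [18] and a cocycle identity:

$$
\eta(ab)=\eta(a)+\eta(b)-\delta\sigma(a,b),\qquad \sigma(a,bc)+\sigma(b,c)=\sigma(a,b)+\sigma(ab,c). \tag{4.1}
$$

Call a finite set of matrices *regular* if its convex hull consists of invertible matrices. For regular sets, integrate $\eta$ over the segment $g_t=g+t(h-g)$ and over the triangle $G=g+s(h-g)+t(k-g)$:

$$
B(g,h)=\int_0^1\operatorname{tr}\big[g_t^{-1}(h-g)(g_t^{-1}\delta g_t)^2\big]\,dt ,
$$

$$
C(g,h,k)=\iint_{s,t\ge0,\ s+t\le1}\operatorname{tr}\Big(\big[G^{-1}(h-g),\,G^{-1}(k-g)\big]\,G^{-1}\delta G\Big)\,ds\,dt .
$$

Thus $B$ is a 2-form, $C$ is a 1-form, and both are antisymmetric in their arguments. For a polygon put $C(h_0,\dots,h_q)=\sum_{a=1}^{q-1}C(h_0,h_a,h_{a+1})$. Since $\eta$ is closed, Stokes' theorem gives

$$
\delta C(h_0,\dots,h_q)=-B(h_0,h_1)-B(h_1,h_2)-\dots-B(h_q,h_0). \tag{4.2}
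$$

Next apply the first identity (4.1) to $ag_t$ and to $g_ta$, and integrate over $t$. With principal logarithms, $\int_0^1\dot g_tg_t^{-1}dt=\log(hg^{-1})$ and $\int_0^1g_t^{-1}\dot g_t\,dt=\log(g^{-1}h)$. Cartan's homotopy formula then gives

$$
B(ag,ah)+\sigma(a,h)=B(g,h)+\sigma(a,g)-\delta\operatorname{tr}\big[\log(hg^{-1})\,a^{-1}\delta a\big], \tag{4.3}
$$

$$
B(ga,ha)+\sigma(h,a)=B(g,h)+\sigma(g,a)+\delta\operatorname{tr}\big[\log(g^{-1}h)\,\delta a\,a^{-1}\big]. \tag{4.4}
$$

To a link $a$ joining $g$ to $h$ we assign the 2-form
$$w(a;g,h)=\sigma(a,g)-B(ag,h).$$
The first lemma sums these forms around a square.

**Lemma 4.1.** *Let $a,b,a',b',g_0,g_1,g_2,g_{12}$ be invertible, and put $P=a'b$, $Q=b'a$. If the five arguments of $C$ in (4.6) form a regular set, then*

$$
w(a';g_2,g_{12})+w(b;g_0,g_2)-w(b';g_1,g_{12})-w(a;g_0,g_1)=\kappa+\delta\beta, \tag{4.5}
$$

*where $\kappa=\sigma(a',b)-\sigma(b',a)+B(Q,P)$ and*

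$$
\begin{aligned}
\beta={}&\operatorname{tr}\Big[\log(Q^{-1}P)\,\delta g_0\,g_0^{-1}+\log\big(g_1(ag_0)^{-1}\big)\,b'^{-1}\delta b'-\log\big(g_2(bg_0)^{-1}\big)\,a'^{-1}\delta a'\Big]\\
&+C(g_{12},\,b'g_1,\,Qg_0,\,Pg_0,\,a'g_2).
\end{aligned} \tag{4.6}
$$

**Proof.** Apply (4.3) to the segment from $bg_0$ to $g_2$ with left factor $a'$, and then use the cocycle identity. The first two terms of (4.5) become

$$
\sigma(a',b)+\sigma(P,g_0)-B(Pg_0,a'g_2)-B(a'g_2,g_{12})-\delta\operatorname{tr}\big[\log\big(g_2(bg_0)^{-1}\big)a'^{-1}\delta a'\big].
$$

Subtract the analogous expression for the other two terms. By (4.4),

$$
\sigma(P,g_0)-\sigma(Q,g_0)=B(Q,P)-B(Qg_0,Pg_0)+\delta\operatorname{tr}\big[\log(Q^{-1}P)\,\delta g_0\,g_0^{-1}\big].
$$

Besides $B(Q,P)$ there remain five terms $-B$, one for each side of the pentagon in (4.6). By (4.2) their sum is $\delta C$. ∎

The second lemma sums three forms $\kappa$ on a cube. This is where the KP structure enters. For cyclic permutations $(i,j,k)$ of $(1,2,3)$ put

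$$
c_i=p_j-p_k,\quad a_i=V_{jk},\quad A_i=T_iV_{jk},\quad A_i^\circ=A_1a_ia_1^{-1},
$$

$$
P_i=A_ka_j,\qquad Q_i=A_ja_k,\qquad M_i=A_k^\circ a_j .
$$

By (2.1), $\sum c_ia_i=\sum c_iA_i^\circ=0$. Consequently $c_jc_k(A_k^\circ a_j-A_j^\circ a_k)$ is independent of $i$. It vanishes for $i=3$, so also $M_i=A_j^\circ a_k$. If $\Omega_{123}=0$, then $A_i=A_i^\circ$ and $M_i=P_i=Q_i$.

**Lemma 4.2.** *If the three sets $\{M_i,P_i,Q_i\}$ are regular, then*

$$
\sum_{\rm cyc}\big[\sigma(A_k,a_j)-\sigma(A_j,a_k)+B(Q_i,P_i)\big]=\delta\gamma_{123},
$$

*where, with $\Lambda_i=\log\big((A_i^\circ)^{-1}A_i\big)$,*

$$
\gamma_{123}=\sum_{\rm cyc}\Big(\operatorname{tr}\big[\Lambda_k\,\delta a_j\,a_j^{-1}-\Lambda_j\,\delta a_k\,a_k^{-1}\big]+C(M_i,P_i,Q_i)\Big). \tag{4.7}
$$

**Proof.** We first show that

$$
\sum_{\rm cyc}\big[\sigma(A_k^\circ,a_j)-\sigma(A_j^\circ,a_k)\big]=0. \tag{4.8}
$$

The two linear relations also hold for the differentials. Hence $\delta A_k^\circ\,\delta a_j-\delta A_j^\circ\,\delta a_k=c_i\,\Xi$ with $\Xi$ independent of $i$, and the left side of (4.8) is $\operatorname{tr}\big[\sum_ic_iM_i^{-1}\,\Xi\big]$. Since $M_1=A_1a_2a_1^{-1}a_3$, $M_2=A_1a_3$ and $M_3=A_1a_2$,

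$$
\sum_ic_iM_i^{-1}=a_3^{-1}(c_1a_1+c_2a_2+c_3a_3)\,a_2^{-1}A_1^{-1}=0 .
$$

This proves (4.8). Now (4.4) gives

$$
\sigma(A_k,a_j)=\sigma(A_k^\circ,a_j)+B(A_k^\circ,A_k)-B(M_i,P_i)+\delta\operatorname{tr}\big[\Lambda_k\,\delta a_j\,a_j^{-1}\big],
$$

and similarly for $\sigma(A_j,a_k)$ with $Q_i$ in place of $P_i$. In the cyclic sum the terms $B(A^\circ,A)$ cancel in pairs, and the $\sigma$-terms cancel by (4.8). The remaining $B$-terms are $B(M_i,Q_i)+B(Q_i,P_i)+B(P_i,M_i)=\delta C(M_i,P_i,Q_i)$. ∎

For any $i<j<k$ we define $\gamma_{ijk}$ by relabelling.

## 5 Discrete Lagrangian 3-form structure

### 5.1 The variational scheme

Treat $\xi$ as the last direction, with $\Delta_\xi=\partial_\xi$. For a quantity attached to cells put

$$
(\mathrm df)_{i_0\dots i_q}=\sum_a(-1)^a\Delta_{i_a}f_{i_0\dots\widehat{i_a}\dots i_q}.
$$

Then $\mathrm d^2=0$, and $\mathrm d$ commutes with $\delta$. A Lagrangian 3-form $\mathsf L$ has components $\mathcal L_{ijk}$ and $\mathcal L_{ij\xi}$. As in [7], its *generalised EL equations* are $\delta\,\mathrm d\mathsf L=0$, and the *closure relation* is $\mathrm d\mathsf L=0$ on solutions.

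A *chart* is a set of configurations $\Phi=(u,\rho)$ in which each field value ranges over a convex open set. These sets may depend on $\xi$.

**Lemma 5.1.** *Let $\alpha$ assign a 1-form to each 3-cell and $\omega$ a 2-form to each 2-cell, with $\delta\alpha=\mathrm d\omega$ in a chart. For a base point $\Phi^0$ in the chart define*

$$
\mathsf L=\int_0^1\alpha_{\Phi^0+s(\Phi-\Phi^0)}(\Phi-\Phi^0)\,ds . \tag{5.1}
$$

*Then $\delta\,\mathrm d\mathsf L=\mathrm d\alpha$. A change of base point or chart alters $\mathsf L$ only by a $\mathrm d$-exact form and a field-independent term.*

**Proof.** We have $\mathsf L=H\alpha$, where $H$ is the Poincaré homotopy operator centred at $\Phi^0$. It commutes with $\mathrm d$. So $\delta\mathsf L=\alpha-H\delta\alpha=\alpha-\mathrm d(H\omega)$, which gives the first claim. For another base point $\Phi'$ we get $H'\alpha=\mathsf L-\mathsf L(\Phi')+\mathrm d(H'H\omega)$. Two charts are compared through a base point in their intersection. ∎

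Call a Lagrangian *trivial* if it is a sum of a constant, a divergence, and finitely many terms $f\,x\,x'$. Here $x,x'$ are entries of the equations, or of their shifts and derivatives, and all functions are analytic with finite stencil.

Any system whatever has 3-forms made of terms $f\,x\,x'$, and these are automatically closed with a double zero. Closure and the double-zero property therefore carry information only for non-trivial forms.

### 5.2 Lagrangians in the potential alone

The scalar Lagrangian (1.3) is trivial. To see this, put $\lambda_k=T_kv_{ij}/v_{ij}$ and $\phi(x)=x\ln x-x+1$. By (2.1), on the cube $(123)$ it equals

$$
\sum_{\rm cyc}\Delta_k(v_{ij}\ln v_{ij})-\lambda_1\sum_{\rm cyc}v_{ij}\,\phi(\lambda_k/\lambda_1).
$$

The function $\phi$ has a double zero at $1$, and $\lambda_k-\lambda_1$ is a multiple of $\Omega_{123}$ by (2.2). This is an instance of a general fact.

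**Theorem 5.2.** *Let $r\ge1$. Let $\mathcal L$ be an autonomous Lagrangian on $\mathbb Z^3$ that depends on $u$ at finitely many sites and is analytic at $u=0$. Suppose that its EL expression $\mathcal E$ vanishes on all small solutions of (1.1) in a sufficiently large box. Then, for every $m$, $\mathcal L$ agrees through degree $m$ with a trivial polynomial Lagrangian.*

**Proof.** *Step 1: preliminaries.* The linear part of $\Omega=\Omega_{123}$ is $D(T)u$, where

$$
D(z)=\sum_{\rm cyc}c_k(z_i-1)(z_j-1).
$$

This quadric has rank three, so it is irreducible. Its zero set contains the dense two-parameter family

$$
z(\lambda,\mu)_i=\frac{p_i-\lambda}{p_i-\mu}.
$$

The shifts of $\Omega$ in a box have linearly independent linear parts, so they are part of a coordinate system near $u=0$. This has two consequences. First, every solution of the linearised equation is tangent to a curve of solutions in the box. Second, $\mathcal E=\sum_{\mathbf s}S_{\mathbf s}[T^{\mathbf s}\Omega]$, where the $S_{\mathbf s}$ are linear maps on matrices depending analytically on $u$. Put $S(z)=\sum_{\mathbf s}S_{\mathbf s}|_{u=0}\,z^{\mathbf s}$.

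Let $\mathcal L_m$ and $\mathcal E_m$ denote the homogeneous parts of degree $m$. The *symbol* of $\mathcal L_m$ is its $m$-th derivative evaluated on plane waves $Z_a(z^{(a)})^{\mathbf n}$ with $z^{(1)}\cdots z^{(m)}=1$. It is symmetric in the waves. It also equals the trace of $Z_m$ times the $(m-1)$-th derivative of $\mathcal E_{m-1}$ on the other waves, taken at $\mathbf n=0$.

Since $m\mathcal L_m=\operatorname{tr}(u\,\mathcal E_{m-1})$ modulo divergences, $\mathcal L_m$ is a divergence whenever its symbol vanishes. In particular, $\mathcal L_1$ is a divergence.

*Step 2: degree two.* The quadratic part of $\Omega$ has kernel $\mathcal N(x,x')=\sum_{\rm cyc}x_ix_j(x'_j-x'_i)$. Put $\pi(\lambda)=\prod_{i=1}^3(p_i-\lambda)$. Using

$$
\sum_kc_k=\sum_kc_kp_k=0,\qquad \sum_k\frac{c_k}{p_k-\lambda}=-\frac{c_1c_2c_3}{\pi(\lambda)},
$$

one finds

$$
\mathcal N\big(z(\lambda,\mu),z(\lambda',\mu')\big)=c_1c_2c_3\,\frac{(\lambda-\mu)(\lambda'-\mu')(\lambda-\mu')}{\pi(\mu)\pi(\mu')} .
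$$

Take the resonant triple $z^{(1)}=z(\lambda,\mu)$, $z^{(2)}=z(\mu,\nu)$, $z^{(3)}=z(\nu,\lambda)$. All three waves solve the linearised equation, and $\mathcal N(z^{(2)},z^{(1)})=0$. So the symbol of $\mathcal L_3$ on this triple is

$$
-c_1c_2c_3\frac{(\lambda-\mu)(\mu-\nu)(\nu-\lambda)}{\pi(\lambda)\pi(\mu)\pi(\nu)}\operatorname{tr}\big(Z_3\,f(\lambda,\nu)[Z_1Z_2]\big),\qquad f(\lambda,\nu):=\pi(\lambda)\,S(z(\lambda,\nu)).
$$

Cyclic symmetry of the symbol gives

$$
\operatorname{tr}\big(Z_3\,f(\lambda,\nu)[Z_1Z_2]\big)=\operatorname{tr}\big(Z_1\,f(\mu,\lambda)[Z_2Z_3]\big).
$$

The left side does not contain $\mu$ and the right side does not contain $\nu$. Thus $f$ is independent of both its arguments. But $f(\lambda,\lambda)=\pi(\lambda)S(1,1,1)$, so $f=0$. Hence $D$ divides $S$.

The symbol of $\mathcal L_2$ is $D(z)\operatorname{tr}(Z_2S(z)[Z_1])$. Since $D(z^{-1})=D(z)/(z_1z_2z_3)$, this symbol is divisible by $D(z)D(z^{-1})$.

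*Step 3: higher degrees.* Suppose that $\mathcal L$ starts in degree $m\ge3$. Then $\mathcal E_{m-1}$ vanishes on solutions of the linearised equation.

Work in the ring of Laurent polynomials on the torus $z^{(1)}\cdots z^{(m)}=1$. Let $D_a=D(z^{(a)})$, and let $J_a$ be the ideal generated by the $D_b$ with $b\ne a$. The ideal $J_a$ is prime, being that of a product of irreducible surfaces. It does not contain $D_a$: take two of the other multipliers to be $(2,1,1)$ and $(1,2,1)$ and the rest to be $(1,1,1)$, which gives $D_a=c_3/4$.

Each entry of the symbol of $\mathcal L_m$ lies in $J_m$, and by symmetry in every $J_a$. Write it as $\sum_{a<m}g_aD_a$. Then $g_aD_a\in J_a$, so $g_a\in J_a$. The symbol therefore lies in the ideal generated by the products $D_aD_b$ with $a\neq b$.

*Step 4: induction.* A symbol in this ideal is the symbol of a polynomial Lagrangian in which every term contains two entries of shifts of $D(T)u$. Replace these two factors by the corresponding entries of $\Omega$, and subtract the resulting trivial Lagrangian from $\mathcal L$. This preserves the hypothesis on $\mathcal E$ and leaves a divergence in degree $m$, which we discard. Starting with Step 2 and continuing with Step 3 proves the theorem. ∎

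## 6 Lagrangian 3-forms for (semi-)discrete matrix KP systems

We now vary $u$ and the $\rho_i$ independently. A configuration is *admissible* if:

- all $V_{ij}$ and $\rho_i$ are invertible;
- $\|E_{ij}\|<1/20$ everywhere, in the operator norm;
- on each cube the three sets in Lemma 4.2 are regular.

These conditions are open, and they hold on every solution of (3.1). Each field value enters only finitely many of them, so every admissible configuration lies in an admissible chart.

### 6.1 The fully discrete components

Let $\beta_{i;jk}$ be the 1-form (4.6) with

$$
(g_0,g_1,g_2,g_{12})=(\rho_i,T_j\rho_i,T_k\rho_i,T_jT_k\rho_i),\qquad (a,b,a',b')=(V_{ij},V_{ik},T_kV_{ij},T_jV_{ik}).
$$

After left multiplication by $g_{12}^{-1}$, the vertices of its pentagon are

$$
1,\quad T_jU_{ik},\quad (T_jU_{ik})U_{ij},\quad (T_kU_{ij})U_{ik},\quad T_kU_{ij}. \tag{6.1}
$$

They form a regular set on admissible configurations. Put $q_{ij}=\operatorname{tr}(U_{ij}-1-\log U_{ij})$, and let $K_{ijk}$ be the sum of $T_kq_{ij}$ over all six permutations of $(i,j,k)$, without signs. For $i<j<k$ define

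$$
\alpha_{ijk}=\beta_{i;jk}+\beta_{j;ki}+\beta_{k;ij}+\gamma_{ijk}+\delta K_{ijk}, \tag{6.2}
$$

$$
\omega_{ij}=w_{ij}-w_{ji},\qquad w_{ij}=w(V_{ij};\rho_i,T_j\rho_i). \tag{6.3}
$$

### 6.2 The semi-discrete components

With $g_t=(1-t)T_j\rho_i+tV_{ij}\rho_i$, put

$$
\begin{aligned}
\beta_{i;j\xi}={}&\operatorname{tr}\Big[V_{ij}^{-1}F_{ij}\,\delta\rho_i\,\rho_i^{-1}+\log\big(T_j\rho_i\,(V_{ij}\rho_i)^{-1}\big)\,\delta(T_j\Delta_iu)-e_i\,V_{ij}^{-1}\delta V_{ij}\Big]\\
&+\int_0^1\operatorname{tr}\Big(\big[g_t^{-1}\partial_tg_t,\ g_t^{-1}(\partial_\xi-T_j\Delta_iu)\,g_t\big]\,g_t^{-1}\delta g_t\Big)dt .
\end{aligned}
$$

For $i<j$ define

$$
\alpha_{ij\xi}=\beta_{i;j\xi}-\beta_{j;i\xi}+\delta K_{ij\xi},\qquad K_{ij\xi}=\tfrac12\operatorname{tr}(e_i^2+e_j^2), \tag{6.4}
$$

$$
\omega_{i\xi}=\operatorname{tr}\big[\delta(\Delta_iu)\,\delta\rho_i\,\rho_i^{-1}-e_i\,(\delta\rho_i\,\rho_i^{-1})^2\big]. \tag{6.5}
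$$

The terms $K$ are trivial Lagrangians. They are needed only in Theorem 6.2.

### 6.3 The multiform and its Euler–Lagrange system

**Theorem 6.1.** *On admissible configurations, $\delta\alpha=\mathrm d\omega$. Hence (5.1), with $\alpha$ given by (6.2) and (6.4), defines a Lagrangian 3-form $\mathsf L$ in every admissible chart, and $\delta\,\mathrm d\mathsf L=\mathrm d\alpha$ in all of them. With the vacuum as base point, $\mathsf L$ is autonomous.*

**Proof.** On a discrete cube,
$$(\mathrm d\omega)_{ijk}=\sum_{\rm cyc}(\Delta_kw_{ij}-\Delta_jw_{ik}).$$
By Lemma 4.1 each summand has the form $\kappa+\delta\beta_{i;jk}$. By Lemma 4.2 the three forms $\kappa$ add up to $\delta\gamma_{ijk}$.

For a cell $(ij\xi)$, write $V=V_{ij}$ and substitute in Lemma 4.1

$$
a=V,\quad a'=V+h\,\partial_\xi V,\quad b=1+h\,\Delta_iu,\quad b'=T_jb,
$$

$$
g_0=\rho_i,\quad g_2=\rho_i+h\,\partial_\xi\rho_i,\quad g_1=T_jg_0,\quad g_{12}=T_jg_2 .
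$$

We compare terms of first order in the small parameter $h$. To this order $w(b;g_0,g_2)=h\,\omega_{i\xi}$ and $P-Q=hF_{ij}$, and the logarithmic terms of (4.6) give the first line of $\beta_{i;j\xi}$.

For the pentagon, write $\nabla=\partial_\xi-T_j\Delta_iu$. To first order,
$$g_{12}-b'g_1=h\nabla(T_j\rho_i),\qquad a'g_2-Qg_0=h\nabla(V\rho_i).$$
The first triangle contributes the former difference with weight $1-t$, and the other two together contribute the latter with weight $t$. Their sum is the integral in $\beta_{i;j\xi}$. Therefore $\partial_\xi w_{ij}-\Delta_j\omega_{i\xi}=\kappa_{ij}+\delta\beta_{i;j\xi}$, where

$$
\kappa_{ij}=\operatorname{tr}\big[V^{-1}\delta V\,\delta(\Delta_iu)-\delta(T_j\Delta_iu)\,\delta V\,V^{-1}+V^{-1}F_{ij}(V^{-1}\delta V)^2\big].
$$

Now $F_{ij}=F_{ji}$ and
$$\Delta_iu-\Delta_ju=T_j\Delta_iu-T_i\Delta_ju=(p_j-p_i)(V-1).$$
So $\kappa_{ij}=\kappa_{ji}$ by cyclicity of the trace. Subtracting the identity with $i$ and $j$ exchanged gives $(\mathrm d\omega)_{ij\xi}=\delta\alpha_{ij\xi}$. The remaining claims follow from Lemma 5.1. ∎

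**Theorem 6.2.** *Let $N\geq4$. An admissible configuration satisfies $\delta\,\mathrm d\mathsf L=0$ if and only if it satisfies (3.1). The discrete components alone give exactly the discrete equations in (3.1). In particular, $u$ solves the matrix KP equations (1.1) and (1.2) if and only if it is the $u$-component of a critical configuration.*

**Proof.** On solutions, all logarithms in $\alpha$ vanish, all polygons collapse to points, and $\delta K=0$. So $\alpha$, and hence $\mathrm d\alpha$, vanishes on arbitrary variations.

Conversely, let $\mathrm d\alpha=0$. Put $\varepsilon=\sup\|E_{ij}\|\le1/20$, where the supremum is over all sites and all $i\ne j$, and write $\delta\rho_i=\rho_i\theta_i$. At fixed $u$ we have $\delta U_{ij}=U_{ij}\theta_i-(T_j\theta_i)U_{ij}$, so

$$
\delta q_{ij}=\operatorname{tr}\big[E_{ij}(\theta_i-T_j\theta_i)\big]. \tag{6.6}
$$

Take any four lattice directions, relabel them $1<2<3<4$, and put $s_l=(-1)^{l-1}$. Then

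$$
(\mathrm dK)_{1234}=\sum_{(i,j,k,l)\in S_4}s_l\,(T_lT_k-T_k)\,q_{ij}. \tag{6.7}
$$

We use only the corner equations for the twice and three times shifted $\rho_i$. Such a variable does not occur in $\gamma$ and never plays the role of $g_0$ in (4.6). Apart from (6.7), its variation therefore enters only through three pentagons. In each it moves one vertex: the first, second or last in (6.1).

The form $C$ is invariant under left multiplication by a constant, so we may estimate it using (6.1). Those vertices lie at distances at most $0,\varepsilon,\mu,\mu,\varepsilon$ from $1$, where $\mu=2\varepsilon+\varepsilon^2$. A barycentric coordinate has integral $1/6$ over the triangle. So one pentagon contributes $\operatorname{tr}(Z\theta)$ with

$$
\|Z\|\le\frac{(2\varepsilon\mu+\mu^2)(1+\varepsilon)}{3(1-\mu)^3}\le4.1\,\varepsilon^2 . \tag{6.8}
$$

Let $i^*$ be the other index with the parity of $i$, and let $j,l$ be the remaining two indices.

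- By (6.6) and (6.7), the coefficient of $T_{i^*}T_jT_l\theta_i$ in $\delta\,\mathrm dK$ is $\pm2\,T_jT_lE_{ii^*}$. The other terms cancel because $s_{i^*}+s_j=s_{i^*}+s_l=0$. By (6.8), $\|E_{ii^*}\|\le\frac32\cdot4.1\,\varepsilon^2$ at every site.
- The coefficient of $T_{i^*}T_j\theta_i$ is $\pm(T_{i^*}E_{ij}+T_jE_{ii^*})$. Hence $\|E_{ij}\|\le\frac92\cdot4.1\,\varepsilon^2$ at every site.

It follows that $\varepsilon\le19\,\varepsilon^2\le\frac{19}{20}\varepsilon$. So $\varepsilon=0$, which is the discrete part of (3.1).

The coefficients of $\alpha_{ijk}$ now vanish for all $\xi$, so $\partial_\xi\alpha_{ijk}$ does not contribute to $(\mathrm d\alpha)_{ijk\xi}$. In the remaining terms, variations of $\xi$-derivatives occur only through $K$. The coefficient of $\delta(T_k\partial_\xi\rho_i)$ is $\pm T_k(\rho_i^{-1}e_i)$, and therefore $e_i=0$. ∎

**Theorem 6.3.** *Take any solution of (3.1) as base point. Near it, on every discrete or semi-discrete 4-cell,*

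$$
\mathrm d\mathsf L=\sum_{a,b}f_{ab}\,x_ax_b ,
$$

*where the $x_a$ are the entries of the equations selected in Lemma 3.1 and the $f_{ab}$ are analytic in the fields. Thus $\mathsf L$ has the double-zero property and obeys the closure relation.*

**Proof.** By Lemma 3.1 the solutions on the cell form, locally, the connected coordinate subspace $x=0$. The differential $\delta\,\mathrm d\mathsf L=\mathrm d\alpha$ vanishes at each of its points, so $\mathrm d\mathsf L$ is constant on it. The constant is zero, because $\mathrm d\mathsf L=H(\mathrm d\alpha)$ vanishes at the base point. Taylor's formula in the $x_a$ gives the result. ∎

**Theorem 6.4.** *No component $\mathcal L_{ijk}$ or $\mathcal L_{ij\xi}$ of the autonomous 3-form based at the vacuum is trivial.*

**Proof.** Let $\mathcal L$ be such a component and $\mathcal L''$ its Hessian at the vacuum. Let $\alpha'(X;Y)$ be the derivative of $\alpha(Y)$ in the direction $X$ at the vacuum. By (5.1) and Theorem 6.1,

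$$
2\mathcal L''(X,Y)=\alpha'(X;Y)+\alpha'(Y;X),\qquad \mathrm d\omega(X,Y)=\alpha'(X;Y)-\alpha'(Y;X).
$$

If $X$ solves the linearisation of (3.1), then $\alpha'(X;\cdot)=0$ by Lemma 3.1. In that case $2\mathcal L''(X,Y)=-\mathrm d\omega(X,Y)$ for every $Y$.

Suppose that $\mathcal L$ were trivial, with divergence part $\mathrm dW$. The terms quadratic in the equations do not contribute to $\mathcal L''(X,Y)$, so $\mathrm d\,(2W''+\omega)(X,Y)=0$ for every $Y$. Take plane waves $X\propto z^{\mathbf n}$ and $Y\propto(\zeta/z)^{\mathbf n}$. The identity becomes

$$
\sum_a(\zeta_a-1)\,h_a(\zeta)=0,
$$

where the Laurent polynomials $h_a$ are, up to sign, the three components of $(2W''+\omega)(X,Y)$ at the origin. For the direction $\xi$, the factor $\zeta_a-1$ is replaced by the sum of the two $\xi$-exponents, on which the $h_a$ depend polynomially. Differentiating at the point where all these factors vanish shows that each $h_a$ is zero there.

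Now let $X$ and $Y$ both be solutions, with reciprocal multipliers. The conclusion then applies to both $(X,Y)$ and $(Y,X)$. Since $W''$ is symmetric and $\omega$ is antisymmetric, $\omega_{ij}(X,Y)=0$.

On the other hand, the linearised system has the solutions

$$
u=(\mu-\lambda)\psi,\qquad \rho_i-1=(z_i-1)\psi,\qquad \psi=Z\,z^{\mathbf n}e^{(\mu-\lambda)\xi},\qquad z=z(\lambda,\mu),
$$

for which $V_{ij}-1=(z_i-1)(z_j-1)\psi$. Let $X$ be this solution. Let $Y$ be the one with $\lambda,\mu$ exchanged and amplitude $Z'$. At the vacuum $\omega_{ij}=\operatorname{tr}[\delta V_{ij}\,(\delta\rho_i-\delta\rho_j)]$, so

$$
\omega_{ij}(X,Y)=-2\operatorname{tr}(ZZ')\,\frac{(z_i-1)(z_j-1)(z_i-z_j)}{z_iz_j}.
$$

This is non-zero for generic parameters, a contradiction. ∎

**Remark.** For $r=1$ the forms $B$ and $C$ vanish, and the discrete Lagrangian has a closed expression. Subtract from (6.2) the exterior difference of $\ln V_{ij}\,\delta\ln(\rho_i/\rho_j)$ and integrate. Up to an exact form this gives

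$$
\mathcal L_{123}=\sum_{i,j,k}\epsilon_{ijk}\ln(T_kV_{ij})\ln U_{ik}+K_{123}-\int_{x_0}^{v_{13}/v_{23}}\left(\frac{\ln(x/x_0)}{1-x}+\frac1x\ln\frac{1-x}{1-x_0}\right)dx ,
$$

where $x_0=(p_1-p_3)/(p_2-p_3)$. The integral is a Rogers dilogarithm up to logarithmic terms. So the dilogarithm known from the bilinear equation [2, 3] reappears for the potential equation.

## 7 Discussion

Theorems 5.2 and 6.4 locate the variational structure of the lattice potential KP equation. Lagrangians in $u$ alone do not see it on any finite stencil. It becomes local once the edge potentials are added, and it then extends to matrices, where no $\tau$-function parametrisation is available.

The results have the following limits. The Lagrangian is defined chart by chart, and closure is normalised at a base solution. We have not computed the periods that would fix $\mathrm d\mathsf L$ along large loops of solutions. Theorem 6.2 requires four lattice directions and concerns admissible fields only, with a constant $1/20$ that is not optimal. Theorem 5.2 is a statement about Taylor expansions at $u=0$, and does not cover Lagrangians that are singular there or depend explicitly on $\mathbf n$.

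Two problems raised in [7] can now be posed for a non-trivial 3-form. One is to add the components along the Miwa variables. The other is the reduction to 2-forms, which in the present setting should lead to Lagrangians for the matrix lattice KdV and Gel'fand–Dikii equations.
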